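\documentclass[onecolumn,amssymb,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cE{{\cal E}}
\def\cP{{\cal P}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}

\title{Head-on collisions of unequal mass black holes in a large number of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gravitational radiation emitted when a small black hole falls from rest into a much larger one, in the limit where the spacetime dimension $D=N+3$ is large. The calculation is analytic. It starts from the Kodama-Ishibashi equation and controls all multipoles and frequencies. At leading order in the mass ratio the radiated energy is asymptotic to $C_0N^{\beta}[N/(2\pi+4)]^N M_1^2/M_2$, with $\beta=(\pi+4)/(\pi+2)$ and $C_0\approx0.122$ given in closed form. The growth is thus factorial, faster than the exponential previously fitted to numerical data. We also obtain the spectrum, the multipolar content and the recoil, and we prove the conjectured growth with $D$ for boosted infalls. By the area theorem, the agreement between nonlinear and point-particle results seen in $D=5$ must fail at large $D$ whenever the ratio of the horizon radii exceeds $(2\pi+4)/N$.
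\end{abstract}

\maketitle

\section{Introduction}

Collisions of black holes (BHs) in more than four dimensions matter to several areas of physics. They model trans-Planckian scattering, enter applications of the gauge-gravity duality and test cosmic censorship \cite{review}. The dimension $D$ is also a useful parameter in its own right, because much of BH dynamics simplifies when it is large \cite{EST,EH}.

The simplest collision is the head-on infall from rest of two nonspinning BHs with masses $M_1\le M_2$. For $q=M_1/M_2\to0$ the small BH is treated as a point particle (PP) \cite{DRPP}. The radiated energy, and the momentum radiated along the direction of motion of the particle, then take the form
\be
E^{\rm rad}=\cE\,M_1^2/M_2\,,\qquad P^{\rm rad}=\cP\,M_1^2/M_2\,,
\ee
where $\cE$ and $\cP$ depend only on $D$. Witek {\it et al.} \cite{Witek} evolved binaries with $1/4\le q\le1$ in $D=5$. Their energies stay close to $\cE\eta^2M$, where $M=M_1+M_2$ and $\eta=q/(1+q)^2$. They also argued that the area theorem calls for new behavior at large $D$. That argument relies on the numerical PP results of Berti, Cardoso and Kipapa \cite{BCK}, which reach $D=13$ and were fitted by $c_1+c_2(2.457)^D$. Reference~\cite{BCK} conjectured that the energy eventually grows with $D$ for boosted particles too, and left the large-$D$ limit as an open problem.

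Emparan, Suzuki and Tanabe \cite{EST} later identified the short scale $r_S/D$ of a BH of radius $r_S$, and stressed that phase space favors emission at high frequencies. Cook {\it et al.} \cite{Cook} extended the simulations to $D=10$ for equal masses and to $D=8$ for unequal masses. By equating the radius of the small BH to $r_S/D$, they estimated that the PP regime sets in at $q\sim D^{3-D}$. Mergers have also been studied in the large-$D$ effective theory, but there the radiation decouples to all orders in $1/D$ \cite{EGPR}. To our knowledge, the behavior of $\cE$ and $\cP$ at large $D$ has not been determined.

Here we determine both. Let $N=D-3$, $\sigma=2\pi+4$ and $\beta=(\pi+4)/(\pi+2)$, and let $\simeq$ mean that the ratio of the two sides tends to one as $N\to\infty$. We show that
\begin{align}
\cE&\simeq C_0\,N^{\beta}\left(\frac{N}{\sigma}\right)^{N}, &
C_0&=\frac{(e/2)^{\beta}\,e^{8(1-G)/(\pi+2)}}{2\pi+8}\approx0.122\,,
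\label{eq:mainE}\\
\frac{\cP}{\cE}&\simeq\frac{B}{\sqrt N}\,, &
B&=\int_0^\infty\frac{dt}{\sqrt{2\pi t^3}}
\left[\frac{\beta\,\Gamma(1+t)}{\beta+t}\left(\frac et\right)^{t}-1\right]\approx1.84\,,
\label{eq:mainP}
\end{align}
where $G$ is Catalan's constant. The energy is carried by multipoles $l\simeq N^2/\sigma$ at frequencies $\omega\simeq N^2/(\sigma r_S)$, well above the scale $D/r_S$. We also show that $\cE\ge(N/4\pi)^N$ at large $N$ for any fixed boost, and we locate the mass ratio above which the PP formula conflicts with the area theorem.

The derivation occupies Sec.~\ref{sec:results}. Section~\ref{sec:conclusions} discusses the results and what remains open.

\section{Analytical results}
\label{sec:results}

We set Newton's constant and the radius of the large BH to one. The metric function is $f=1-x$ with $x=r^{-N}$. Primes denote derivatives with respect to $r_*=\int dr/f$. A radial infall excites the scalar Kodama-Ishibashi modes \cite{KI} with $l\ge2$, which obey $\Phi''+(\omega^2-V)\Phi={\cal S}$. Our input consists of the potential, source and energy spectrum in Eqs.~(6)--(11) of Ref.~\cite{BCK} (see also \cite{BCG}). Define
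\be
n=N+1\,,\quad L=l+\frac N2\,,\quad m=(l-1)(l+n)\,,\quad z=\frac{n(n+1)x}{2}\,,\quad H=m+z\,.
\ee
The potential and the source can then be rearranged as
\begin{align}
V&=\frac{f}{r^2}\left(L^2-\frac14+W\right),\\
W&=\frac{z}{H^2}\left[\frac{nz^2}{2(n+1)}+\frac{(n-2)^2mz}{n(n+1)}-\frac{(7n-8)m^2}{2(n+1)}-2(n-1)(z+nm)\right],
\label{eq:W}\\
{\cal S}&=2\sqrt{\frac{32\pi d_l}{{\cal A}_n}}\,\frac{M_1f}{m}\,e^{i\omega t(r)}
\left[\frac{g}{\sqrt{\gamma^2-f}}+\frac{2i\gamma}{\omega}\frac{dg}{dr}\right],\qquad g=\frac{m}{r^{n/2}H}\,.
\end{align}
Here $\gamma$ is the energy per unit mass of the particle, whose trajectory satisfies $t'=-\gamma/\sqrt{\gamma^2-f}$. We take $\gamma=1$ except in Sec.~\ref{sec:boost}. The area of the unit $n$-sphere is ${\cal A}_n=16\pi M_2/n$, and the number of its harmonics of degree $l$ is
\be
d_l=\frac{2L}{N!}\prod_{j=1}^{N-1}\left(L+j-\frac N2\right)\le\frac{2L^N}{N!}\,.
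\label{eq:dl}
\ee
The bound is attained up to a factor $1+O(N^3/L^2)$.

Let $u$ be the homogeneous solution that behaves as $e^{-i\omega r_*}$ at the horizon. The transmission amplitude $T$ is defined by $Tu\to e^{-i\omega r_*}+{\cal R}e^{i\omega r_*}$ at infinity, so that $|T|^2+|{\cal R}|^2=1$. The outgoing amplitude is $\Phi_l=(T/2i\omega)\int u{\cal S}\,dr_*$, and the one-sided spectrum is $dE_l/d\omega=Nm(m+n)\omega^2|\Phi_l|^2/(16\pi n)$. Hence
\begin{align}
\cE&=\sum_{l\ge2}\int_0^\infty|Z_l|^2d\omega\,,\qquad
Z_l=\sqrt{\frac{Nd_l(m+n)}{8\pi m}}\;TJ\,,
\label{eq:Z}\\
J&=\int_1^\infty dr\,u\,e^{i\omega t}\left[\frac{g}{\sqrt{\gamma^2-f}}+\frac{2i\gamma}{\omega}\frac{dg}{dr}\right].
\end{align}
We estimate $J$ and $T$ separately, using the ratios
\be
\mu=L/N\,,\qquad w=\omega/N\,,\qquad \Omega=\omega/L\,.
\ee
Throughout, $N$ is large, and $C,c$ are positive constants independent of $N$, $l$ and $\omega$. We call a multipole {\it high} if $L\ge\varepsilon N^2$, where the small constant $\varepsilon$ is fixed in Sec.~\ref{sec:energy}.

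Equation~(\ref{eq:W}) gives $|W|\le C|z|[1+N^2/(m+|z|)]$ wherever $|H|\ge c(m+|z|)$. Thus $W=O(N^2)$ for every $l$ when $\Re x\ge0$ and $|x|\le1$. For high multipoles, $W$ is analytic and $O(N^2x)$ on any fixed disk in $x$.

\subsection{Wave amplitudes}
\label{sec:J}

Let $y=r^{N/2}$, $\xi=\ln(y^2-1)$ and $u=r^{1/2}\phi$, so that $dr_*=r\,d\xi/N$. The homogeneous equation becomes
\be
\phi_{,\xi\xi}+\left[w^2r^2-(\mu^2+U)f\right]\phi=0\,,\qquad
U=\frac{W}{N^2}-\frac{(2N+1)x}{4N^2}\,.
\label{eq:phi}
\ee
We choose the origins of $r_*$ and $t$ so that $Nr_*-\xi$ and $t+r_*$ vanish at the horizon. Then $e^{iw\xi}\phi$ is analytic in $e^\xi$ and equal to one there, and
\be
J=\frac1N\int d\xi\;rfA\,\phi\,e^{i\omega t}\,,\qquad
A=\frac mH\left[1-i\,\frac{nm-(n-2)z}{\omega ryH}\right],\qquad
\omega t=-w\int ry\,d\xi\,.
\label{eq:J}
\ee
The contour may be lowered within $-\pi\le\Im\xi\le0$, provided that it stays above the point $y=0$ and the zero of $H$. Indeed, $f$ vanishes at the horizon end. At the other end $u=O(e^{\omega|\Im r|})$ while $\Im t\ge c|r|^{N/2}|\Im r|$, so the closing segment does not contribute.

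{\it Bounds for all multipoles.} We first show that, for any large enough constant $\Omega_1$,
\be
|J|\le Ce^{-cw}\quad(\Omega\ge\Omega_1)\,,\qquad
|J|\le(C/\Omega)^{C\mu}\quad(\Omega\le\Omega_1)\,,
\label{eq:Jrough}
\ee
with $c$ independent of $\Omega_1$. Take the contour $\xi=\tau-i\pi/2$. Between this line and the real axis $\Re y^2\ge1$. Therefore $|U|\le C$, $|A|\le C(1+1/w)$ and $\Re(ry)\ge c(1+e^{\tau/2})$. Integrating the last inequality vertically gives
\be
|e^{i\omega t}|\le\exp[-cw(1+e^{\tau/2})]\,.
\label{eq:damp}
\ee
On the line, $|\phi_{,\xi\xi}+w^2\phi|\le k_0^2e^\tau|\phi|$ with $k_0=C(\mu+w/\sqrt N)$. The free kernel in the Volterra equation for $e^{iw\xi}\phi$ is bounded by the distance between its arguments, so iteration yields
\be
|e^{iw\xi}\phi|\le\sum_{j\ge0}\frac{(k_0^2e^\tau)^j}{j!^2}\le\exp(2k_0e^{\tau/2})\,.
\label{eq:volterra}
\ee
The derivative obeys the same bound times $k_0^2e^\tau$. For $\Omega\ge\Omega_1$ the damping (\ref{eq:damp}) dominates, and the first bound follows.

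For $\Omega\le\Omega_1$ we use Eq.~(\ref{eq:volterra}) only up to $\tau=0$. Beyond that point, Gronwall's inequality limits the growth rate of $\phi$ to $C(\mu+we^{\tau/N})$. The integrand for $\tau>0$ is then at most $(1+1/w)\exp[C\mu(1+\tau)-cwe^{\tau/2}]$, and integration gives the second bound. The same two steps on the real axis, up to $\xi=N\ln2$, give $|u|\le e^{CL}$ at $r=2$.

{\it The saddle point.} For high multipoles $\mu\ge\varepsilon N$ is large. Let $\Pi=\sqrt{\Omega^2r^2-f}$. We use the Liouville-Green theorem (Ref.~\cite{Olver}, Chap.~6, Sec.~11). On a path from the horizon along which $\Pi\ne0$ and $\Im\!\int\Pi\,d\xi$ does not decrease, it states that
\be
\phi=\sqrt{\Omega/\Pi}\;e^{-i\mu\int\Pi\,d\xi}\,[1+O(1/\mu)]\,,
\label{eq:LG}
\ee
and likewise for the derivative. The error is uniform if $\int|\Pi^{-1/2}(\Pi^{-1/2})_{,\xi\xi}-Uf/\Pi|\,|d\xi|$ is bounded. The exponential factor in $J$ is therefore $e^{-i\mu\Psi}$, where
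\be
\Psi=\int(\Omega ry+\Pi)\,d\xi\,,\qquad \Psi-2\Omega\xi\to0\ \text{at the horizon}.
\ee
At $(\Omega,1/N)=(1,0)$ we have $r=1$ and $\Pi=1/y$. Up to real constants,
\be
\int\Pi\,d\xi=\ln\frac{y-1}{y+1}\,,\qquad \Psi=2y+2\ln\frac{y-1}{y+1}\,.
\label{eq:Psi}
\ee

Fix a small $\rho>0$. Our contour runs from $y=1$ to $y=\rho$ with $\Im\xi=-\pi$, then along the straight chord to $-i\rho$, and then along $y=-is$ to infinity. On the first piece $\Pi$ is real for all $\Omega$ and $N$. On the other two, up to $s=10$, Eq.~(\ref{eq:Psi}) shows that $\Im\!\int\Pi\,d\xi$ has a strictly positive derivative. Equation~(\ref{eq:LG}) thus holds on this part of the contour, and near $y=-i$, for $|\Omega-1|\le b$ with $b$ a small constant.

On the three pieces Eq.~(\ref{eq:Psi}) gives, respectively,
\be
-\Im\Psi=2\pi\,,\qquad 2\pi+O(\rho)\,,\qquad 2\pi+2s-4\arctan s\,.
\label{eq:profile}
\ee
The unique minimum is $\pi+2$, at $s=1$. This is a simple saddle with $|\Psi_{,yy}|=2$. For $s\ge10$, the factor $e^{i\omega t}$ decays at the rate $w|r|s\cos(\pi/N)$ per unit $\xi$, whereas $\phi$ grows at a rate below $3w|r|$. This tail is thus bounded by a constant times the size of the integrand at $s=10$.

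Now $rf\,d\xi=2r\,dy/y$ and $A=1+O(1/\mu)$. Laplace's method, with the contour shifted locally through the displaced saddle, gives
\be
J=\frac{j_0}{N\sqrt\mu}\,e^{-i\mu\Psi_0}\,[1+O(1/\mu)]\,,\qquad|\Omega-1|\le b\,.
\label{eq:Jsaddle}
\ee
Both $j_0$ and the saddle value $\Psi_0$ are analytic in $(\Omega,1/N)$, and $|j_0|^2=4\pi$ at $(1,0)$. Since $\Psi$ is stationary, the first derivatives of $\Psi_0$ can be taken at fixed $y=-i$:
\be
\Im\frac{\partial\Psi_0}{\partial\Omega}=\Im\!\int^{y=-i}\!\!2y\,d\xi=-(\pi+4)\,,\qquad
\Im\frac{\partial\Psi_0}{\partial(1/N)}=\Im\!\int_1^{-i}\frac{8y^2\ln y}{y^2-1}\,dy=-\int_0^1\frac{8s^2\ln s}{1+s^2}\,ds\,.
\ee
The last expression equals $8(1-G)$. The decay exponent $S=-\Im\Psi_0$ is therefore
\be
S=\pi+2+(\pi+4)(\Omega-1)-\frac{8(1-G)}{N}+O\!\left((\Omega-1)^2+N^{-2}\right).
\label{eq:S}
\ee
We take $b$ small enough that $7\le\partial_\Omega S\le8$. Steepest-descent evaluations of plunge waveforms have also been used in four dimensions, for a different purpose \cite{Laeuger}.

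{\it Intermediate frequencies.} For high multipoles with $1+b\le\Omega\le\Omega_1$ we use the same contour, with a smaller $\rho$. On the first piece Eq.~(\ref{eq:LG}) gives $|\phi e^{i\omega t}|\le Ce^{-2\pi w}$. The chord has length $O(\rho^2)$ in $\xi$, and $\Pi=O(1/\rho)$ on it, so it costs a factor $e^{C\rho\mu}$.

For $\rho\le s\le10$, Eq.~(\ref{eq:phi}) reads $\phi_{,\xi\xi}=\mu^2[s^{-2}-(\Omega^2-1)+o(1)]\phi$. Differentiation shows that the norm $[|\phi_{,\xi}|^2+\mu^2(s^{-2}+\Omega^2-1)|\phi|^2]^{1/2}$ grows at a rate of at most $\mu/s+o(\mu)$. As $d\xi=2s\,ds/(1+s^2)$,
\be
-\ln|\phi e^{i\omega t}|\ge2\pi w+2w(s-\arctan s)-2\mu\arctan s-C\rho\mu-o(\mu)\,.
\ee
The tail is treated as before. Choosing $C\rho<\pi b/2$ and using the minimum of Eq.~(\ref{eq:profile}), we obtain
\be
|J|\le e^{-(\pi+2)\mu-\pi(w-\mu)}\,,\qquad 1+b\le\Omega\le\Omega_1\,.
\label{eq:Jmid}
\ee

\subsection{Transmission through the barrier}
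\label{sec:T}

The function $L^2f/r^2$ peaks at the light ring $r_c$, where it equals $\omega_c^2$. We measure frequencies from this peak:
\be
r_c=\left(\frac{N+2}{2}\right)^{1/N},\qquad
\omega_c=\frac{L}{r_c}\sqrt{\frac{N}{N+2}}\,,\qquad
\nu=\frac{\omega-\omega_c}{N}\,.
\ee
We shall prove three statements, each uniform in $l$, where $\Omega_0$ is a small constant:
\begin{align}
|T|&\to1 &&\text{for high multipoles and fixed }\nu>0\,,\label{eq:T1}\\
|T|&\le Ce^{-c\sqrt N|\nu|} &&\text{for high multipoles and }\nu\le0\,,\label{eq:T2}\\
|T|&\le\Omega^{cL} &&\text{for all multipoles and }\Omega\le\Omega_0\,.\label{eq:T3}
\end{align}

Set $\zeta=N\ln(r/r_c)$, $\delta=(N/2)(\omega^2/\omega_c^2-1)$ and $\Lambda=\sqrt2\,\omega_c/N^{3/2}$. Then, exactly,
\be
p^2\equiv\omega^2-\frac{L^2f}{r^2}=N^2\Lambda^2(\delta+h_N)\,,\qquad
h_N=\Big(1+\frac2N\Big)\int_0^\zeta e^{-2s/N}(1-e^{-s})\,ds\,.
\label{eq:p}
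\ee
The function $h_N$ tends to $h=e^{-\zeta}-1+\zeta$. It lies between $\zeta^2/4$ and $\zeta^2$ for $|\zeta|\le1$. It is comparable to $e^{-\zeta}$ for $\zeta\le-1$ and to $\min(\zeta,N)$ for $\zeta\ge1$. We always have $\Lambda|\delta|\ge\sqrt{N/2}\,|\nu|$, and $\Lambda\ge c\sqrt N$ for high multipoles.

{\it Above the barrier.} Where $p^2>0$, variation of constants in the form $u=\sqrt{\omega/p}\,(a_-e^{-i\varphi}+a_+e^{i\varphi})$, with $\varphi'=p$, gives
\be
a_\mp'=\pm\frac{\Delta}{2i}\left(a_\mp+a_\pm e^{\pm2i\varphi}\right),\qquad
\Delta=\frac{\omega^2-V-p^2}{p}+p^{-1/2}(p^{-1/2})''\,.
\label{eq:system}
\ee
For high multipoles $W=O(N^2x)$. With dots denoting $d/d\zeta$, it follows that
\be
|\Delta|\frac{dr_*}{d\zeta}\le\frac{C}{\Lambda r}\left[\frac{x+N^{-2}}{(\delta+h_N)^{1/2}}
+\frac{|\ddot h_N|+(x+N^{-1})|\dot h_N|}{(\delta+h_N)^{3/2}}+\frac{\dot h_N^2}{(\delta+h_N)^{5/2}}\right].
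\ee
For $\delta>0$, with $\delta_*=\min(\delta,1)$, the properties of $h_N$ and the bound $1/r\le e^{-\zeta/N}$ reduce this to
\be
|\Delta|\frac{dr_*}{d\zeta}\le\frac C\Lambda
\begin{cases}(\delta_*+\zeta^2)^{-3/2},&|\zeta|\le1\,,\\ |\zeta|^{-5/2},&|\zeta|\ge1\,,\end{cases}
\qquad\text{so that}\qquad\int|\Delta|\,dr_*\le\frac{C}{\Lambda\delta_*}\,.
\label{eq:majorant}
\ee
Solving Eq.~(\ref{eq:system}) with $(a_-,a_+)=(1,0)$ at the horizon, we find
\be
T=\frac{1}{a_-(\infty)}\exp\left[i\int_{-\infty}^\infty(p-\omega)\,dr_*\right],\qquad
|a_-(\infty)-1|\le e^{C/(\Lambda\delta_*)}-1\,.
\label{eq:Tphase}
\ee
This proves Eq.~(\ref{eq:T1}).

{\it Below the barrier.} Let $Q=\omega^2-V$ and let $r_+$ be its outermost zero. Let $\chi$ be the real solution with $\chi(r_+)=1$ and $\chi'(r_+)=0$, and denote its amplitude at infinity by $\chi_\infty$. We can write $\chi=\kappa u+\bar\kappa\bar u$ with a constant $\kappa$. The Wronskian of $\chi$ and $Tu$ has modulus $2\omega|\kappa T|$, and at infinity it is at most $2\omega\chi_\infty$. Thus, at any radius,
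\be
|T|\le2\chi_\infty\min\left(|u/\chi|,\,|u'/\chi'|\right).
\label{eq:wronskian}
\ee
If $V$ decreases beyond $r_+$, so does Sonin's function $\chi^2+\chi'^2/Q$ \cite{Szego}, whose derivative is $V'\chi'^2/Q^2$. This function starts from one, so $\chi_\infty\le1$.

For high multipoles $V$ has a single peak, because $\partial_x(r^3dV/dr)=(N+2)L^2+O(N^3)>0$. In proving Eq.~(\ref{eq:T2}) we may assume $\Lambda|\delta|\ge1$, since $|T|\le1$. Put $k^2=\omega_c^2-\omega^2=N^2\Lambda^2|\delta|$, which is then at least $cN^{5/2}$. For $\zeta\ge-1$ we have $Q=p^2+O(N)$, and $h_N\le\zeta^2$ for $\zeta\ge0$. Hence $Q\le-k^2/2$ for $0\le\zeta\le\sqrt{|\delta|}/2$. At the inner zero $r_-$ of $Q$, convexity of $\chi$ then gives
\be
|\chi'(r_-)|\ge ck\sinh(c\Lambda|\delta|)\,.
\ee
The quantity $|u'|^2+Q|u|^2$ has derivative $-V'|u|^2$. It therefore decreases from $2\omega^2$ at the horizon to $|u'(r_-)|^2$. Equation~(\ref{eq:wronskian}) now gives $|T|\le C(\omega/k)e^{-c\Lambda|\delta|}$. For $|\delta|\ge1/16$ the prefactor is $O(\sqrt N)$ and can be absorbed in the exponential.

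For $|\delta|<1/16$, the bounds (\ref{eq:majorant}) hold with $\delta_*=|\delta|$ in the two regions $|\zeta|\ge4\sqrt{|\delta|}$, where $h_N\ge4|\delta|$. The propagator of Eq.~(\ref{eq:system}) is thus bounded on each region. At their ends near the peak, $p$ and $\sqrt Q$ are comparable to $k$, and $|p'/p|\le Ck$. At the end of the left region this gives $|u'|^2+Q|u|^2\le C\omega k$, and hence $|u'(r_-)|^2\le C\omega k$. At the start of the right region $\chi^2+\chi'^2/Q\le1$, and hence $\chi_\infty^2\le Ck/\omega$. These two improvements remove the prefactor $\omega/k$ and complete the proof of Eq.~(\ref{eq:T2}).

{\it Low frequencies.} For any $l$ and $r\ge2$, both $W$ and $x\,\partial_xW$ are $O(N^32^{-N})$. There $V$ is decreasing and equals $[1+o(1)]L^2/r^2$. Across each interval $[r,2r]\subset[2,1/(2\Omega)]$, the solution $\chi$ grows inwards by at least a factor $\cosh(L/4)$. Hence $\chi(2)\ge(8\Omega)^{-cL}$. Equation~(\ref{eq:wronskian}), together with $|u(2)|\le e^{CL}$, proves Eq.~(\ref{eq:T3}) for small enough $\Omega_0$.

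\subsection{Radiated energy}
\label{sec:energy}

We fix $\Omega_1$ so that $2c\,\Omega_1>\sigma$ in Eq.~(\ref{eq:Jrough}). Using Eq.~(\ref{eq:dl}) and $(m+n)/m\le2$, we can discard three regions from Eq.~(\ref{eq:Z}).
\begin{enumerate}
\item For $\Omega\le\Omega_0$, Eqs.~(\ref{eq:Jrough}) and (\ref{eq:T3}) give $|TJ|\le\Omega^{cL}$ with a smaller $c$. The sum over all $l$ is at most $e^{CN}$.
\item For $\Omega\ge\Omega_0$ and $L<\varepsilon N^2$, Eq.~(\ref{eq:Jrough}) gives $\int|J|^2d\omega\le e^{CN}$, while $d_l\le2(e\varepsilon N)^N$. The sum is at most $(C\varepsilon N)^N$, with $C$ independent of $\varepsilon\le1$. We fix $\varepsilon$ so that $\varepsilon$ and $C\varepsilon$ are both below $1/(2\sigma)$.
\item For high multipoles with $\Omega\ge\Omega_0$ and $|\Omega-1|>b$, we have $\int|TJ|^2d\omega\le CLe^{-(\sigma+c)\mu}$. For $\Omega>1+b$ this follows from Eqs.~(\ref{eq:Jrough}) and (\ref{eq:Jmid}). For $\Omega<1-b$ it follows from $|J|\le e^{C\mu}$ and $|T|\le Ce^{-c\sqrt N\mu}$. The sum is at most $N^C[N/(\sigma+c)]^N$.
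\end{enumerate}
Each of these contributions is exponentially small compared with $(N/\sigma)^N$.

In the remaining region Eq.~(\ref{eq:Jsaddle}) applies. Let $\sigma_N$ be the value of $2S$ at $\omega=\omega_c$. Since $\omega_c/L=1-N^{-1}\ln(eN/2)+O(N^{-2}\ln^2N)$, Eq.~(\ref{eq:S}) gives
\be
\sigma_N=\sigma-\frac{(2\pi+8)\ln(eN/2)+16(1-G)}{N}+O\!\left(\frac{\ln^2N}{N^2}\right).
\label{eq:sigmaN}
\ee
By the mean value theorem, $2\mu S=\sigma_N\mu+2\nu\,\partial_\Omega S$ with the derivative taken at an intermediate frequency. The spectrum of the $l$-th multipole is therefore
\be
\frac{d\cE_l}{d\nu}=N|Z_l|^2=\frac{L^{N-1}e^{-\sigma_NL/N}}{(N-1)!}\,F_{N,l}(\nu)\,,\qquad
F_{N,l}\le C\min\big(e^{-14\nu},e^{c\sqrt N\nu}\big)\,.
\label{eq:spectrum}
\ee
By Eqs.~(\ref{eq:T1}) and (\ref{eq:T2}), $F_{N,l}$ tends to $e^{-(2\pi+8)\nu}$ for $\nu>0$ and to zero for $\nu<0$, uniformly in $l$. Dominated convergence gives $\int F_{N,l}\,d\nu\to1/(2\pi+8)$.

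The first factor in Eq.~(\ref{eq:spectrum}) has a single peak, at $L\simeq N^2/\sigma$, of width $N^{3/2}/\sigma$. Its sum over $l$ is asymptotic to its integral over $L>0$, so
\be
\cE\simeq\frac{1}{2\pi+8}\left(\frac{N}{\sigma_N}\right)^N.
\ee
Inserting Eq.~(\ref{eq:sigmaN}) yields Eq.~(\ref{eq:mainE}).

Equation~(\ref{eq:spectrum}) also fixes the multipolar content. The distribution of the energy over $l$ is asymptotically Gaussian, with mean $N^2/\sigma$ and standard deviation $N^{3/2}/\sigma$. Within each dominant multipole the spectrum switches on at $\omega_c$ and then decays as $\exp[-(2\pi+8)(\omega-\omega_c)/N]$. A drift towards higher $l$ and a cutoff near the top of the barrier were observed numerically at moderate $D$ in Refs.~\cite{BCG,BCK}.

\subsection{Radiated momentum}
\label{sec:momentum}

Let the particle fall along $\theta=0$. The angular distribution of the radiation is $|\sum_lZ_l{\cal Y}_l(\theta)|^2$. Here ${\cal Y}_l\propto\sin^2\theta\,C_{l-2}^{(N/2+2)}(\cos\theta)$ is the single independent component of the trace-free Hessian of the scalar harmonic (cf.~\cite{BCG}), normalized to one and positive near $\theta=0$. The Gegenbauer recurrence reads $\cos\theta\,{\cal Y}_l=\alpha_l{\cal Y}_{l+1}+\alpha_{l-1}{\cal Y}_{l-1}$ and gives
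\be
\cP=-\sum_{l\ge2}2\alpha_l\int_0^\infty\Re(\bar Z_lZ_{l+1})\,d\omega\,,\qquad
2\alpha_l=\sqrt{\frac{(l-1)(l+N+2)}{L(L+1)}}\,.
\label{eq:P}
\ee
For $D=5$ this reproduces the coefficients in the momentum flux of Ref.~\cite{Witek}.

By the Cauchy-Schwarz inequality and Sec.~\ref{sec:energy}, we may restrict to $|\sigma L/N^2-1|\le1/2$ and $|\delta|\le\ln^2N$. The resulting error in $\cP/\cE$ is smaller than any power of $1/N$. In this range $2\alpha_l$, $d_{l+1}/d_l$ and, by Eq.~(\ref{eq:Jsaddle}), $J_{l+1}/J_l$ are all $1+O(1/N)$. Only $T_{l+1}/T_l$ remains to be found.

Suppose first that $\delta\ge1/\Lambda$. We compare the systems (\ref{eq:system}) for $l$ and $l+1$, taking $\varphi(r_c)=0$ in both. The step in $l$ changes $\delta$ by $O(1/N)$, $\Lambda$ by $O(\Lambda/L)$ and $W$ by $O(x)$. It therefore changes $\Delta$ by $O(N^{-1/2})$ times the majorant (\ref{eq:majorant}). Since $p_l^2-p_{l+1}^2=(2L+1)f/r^2$, it changes $\varphi$ by at most $CN^{-1/2}(\ln N+|\zeta|^{1/2})$. Gronwall's inequality, Eq.~(\ref{eq:Tphase}) and $|a_-(\infty)|\ge1$ then give
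\be
\frac{T_{l+1}}{T_l}=e^{-i\Theta}\left[1+O\!\left(\frac{\ln N}{N\delta_*}\right)\right],
\label{eq:ratio}
\ee
where
\be
\Theta=\int(p_l-p_{l+1})\,dr_*=\int_1^\infty\frac{L\,dr}{r^2p_l}+O(N^{-1})
=\sqrt{\frac{N+2}{2N^2}}\int\frac{e^{-\zeta/N}d\zeta}{\sqrt{\delta+h_N}}+O(N^{-1})\,.
\ee
The leading term is the angle swept by a light ray between the horizon and infinity.

To evaluate it, split the integral at $\zeta_0\ge2$. Beyond $\zeta_0$ we replace $p^2$ by its flat-space value $p_0^2=\omega^2-L^2/r^2=p^2-N^2\Lambda^2e^{-(1+2/N)\zeta}$, at a cost $O(N^{-1/2}e^{-\zeta_0})$. The outer integral then equals $\pi/2-\arcsin[p_0(\zeta_0)/\omega]$, with $p_0(\zeta_0)/\omega\simeq[2(\delta-1+\zeta_0)/N]^{1/2}$. Letting $N\to\infty$ and then $\zeta_0\to\infty$, we find
\be
\sqrt{2N}\left(\Theta-\frac\pi2\right)\to I(\delta)=\int_{-\infty}^\infty\left[(\delta+h)^{-1/2}-\zeta_+^{-1/2}\right]d\zeta\,,
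\label{eq:I}
\ee
where $\zeta_+^{-1/2}$ vanishes for $\zeta<0$. The choice $\zeta_0=2$ bounds the modulus of the left side by $C(1+|\ln\delta_*|+\sqrt{|\delta|})$, which allows dominated convergence. Averaged with Eq.~(\ref{eq:spectrum}), the error term in Eq.~(\ref{eq:ratio}) is $O(N^{-1}\ln^2N)$.

Next take $-K/\Lambda\le\delta\le1/\Lambda$, with $K$ fixed. For both multipoles we add to $p^2$ the same term $N^2\Lambda\,\psi(\sqrt\Lambda\,\zeta)$. Here $\psi\ge0$ is smooth, has compact support, and equals $K+1$ on $[-4\sqrt{K+1},4\sqrt{K+1}]$. Equation~(\ref{eq:system}) is exact for any positive $p$, and Eq.~(\ref{eq:majorant}) now holds with $\delta_*=1/\Lambda$ and $K$-dependent constants. The preceding argument gives $\Re(T_{l+1}/T_l)=O(N^{-1/2}\ln N)$. This window carries a fraction $O(N^{-1/2})$ of the energy, so it contributes $o(N^{-1/2})$ to $\cP/\cE$.

Finally, by Eq.~(\ref{eq:spectrum}), the range $\delta<-K/\Lambda$ contributes at most $Ce^{-cK}N^{-1/2}$, and $K$ is arbitrary.

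At the dominant multipoles $\delta\simeq\sigma\nu$, so the energy has the limiting density $\beta e^{-\beta\delta}$ on $\delta>0$. Equations~(\ref{eq:P})--(\ref{eq:I}) thus give
\be
\sqrt N\,\frac{\cP}{\cE}\to\frac{1}{\sqrt2}\int_0^\infty\beta e^{-\beta\delta}I(\delta)\,d\delta\,.
\ee
We insert $a^{-1/2}=\int_0^\infty e^{-at}dt/\sqrt{\pi t}$ for both terms of $I$ and use $\int e^{-th}d\zeta=\Gamma(t)(e/t)^t$. The result is Eq.~(\ref{eq:mainP}). The quoted value of $B$ follows from a trapezoidal sum in $\ln t$ with step $\ln4$.

The recoil velocity is therefore
\be
v_{\rm recoil}\simeq BC_0\,N^{\beta-1/2}\left(\frac{N}{\sigma}\right)^Nq^2\,,
\ee
directed towards the side from which the small BH came. Since $Z_{l+1}\simeq-iZ_l$ in the dominant range, the recurrence also shows that the energy-weighted mean of $\cos^2\theta$ tends to zero. The radiation concentrates on the plane orthogonal to the collision axis.

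\begin{table}[t]
\begin{tabular}{c|cc|cc}
\hline
$D$ & $\cE$, Ref.~\cite{BCK} & $\cE$, Eq.~(\ref{eq:mainE}) & $|\cP|/\cE$, Ref.~\cite{BCK} & $\cP/\cE$, Eq.~(\ref{eq:mainP})\\
\hline
5 & 0.0165 & 0.012 & 0.16 & 1.3\\
7 & 0.0231 & 0.019 & 0.37 & 0.92\\
9 & 0.0454 & 0.058 & 0.53 & 0.75\\
11 & 0.177 & 0.29 & 0.56 & 0.65\\
13 & 1.23 & 2.3 & -- & 0.58\\
\hline
\end{tabular}
\caption{\label{tab:compare} Published numerical PP results and the leading large-$D$ formulas, which contain no fitted parameters.}
\end{table}

Table~\ref{tab:compare} compares our formulas with the published data. The expansion parameter $1/\mu\simeq\sigma/N$ is not small for any entry, so the table cannot test the prefactors. Even so, Eq.~(\ref{eq:mainE}) stays within a factor of two of energies that span almost two orders of magnitude.

\subsection{Boosted infall}
\label{sec:boost}

Now fix $\gamma>1$ and let $v=\sqrt{1-\gamma^{-2}}$. All terms in Eq.~(\ref{eq:Z}) are positive. For a lower bound it suffices to keep one multipole with $L$ of order $N^2$, and the range $1\le\nu\le2$. There $|T|\to1$ and $\Omega\to1$.

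Let $X=\sqrt{1+(\gamma^2-1)y^2}$. Equation~(\ref{eq:J}) now holds with $A=1/X+O(1/\mu)$ and $\omega t=-w\int\gamma ry\,d\xi/X$. The limiting phase satisfies
\be
\Psi_{,y}=\frac{2(1+\gamma y^2/X)}{y^2-1}\,,\qquad
-\Im\Psi(-is)=2\pi+\int_0^s\frac{2(\gamma s^2/X-1)}{1+s^2}\,ds\,.
\ee
The second expression decreases to a nondegenerate minimum $S_\gamma$ at $s=1/\gamma$, with $\pi<S_\gamma<2\pi$. It then increases up to the branch point $s=(\gamma^2-1)^{-1/2}$.

We follow the contour of Sec.~\ref{sec:J} through this saddle, go around the branch point, and return towards $y=0$ on the side where $X<0$. On the way back $-\Im\Psi$ keeps increasing, to a value above $2\pi$. We then continue just below the negative real axis, where $\Psi_{,y}$ is real and regular, out to a large fixed radius $|y|=y_0$.

Equation~(\ref{eq:LG}) holds on all of this path. Indeed, $\ln[(y-1)/(y+1)]$ maps the lower half-plane onto a horizontal strip whose lower edge contains the first piece of the contour. Every point of the strip is reached from that piece by a rising segment.

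We complete the contour by following $|y|=y_0$ to $\arg y=-K$, and then that ray to infinity. On arcs with $|y|\ge y_0$, the factor $e^{i\omega t}$ decays at the rate $2w|r|/v$ per unit angle, while $\phi$ grows at a rate of at most $2w|r|$. Both rates hold up to relative errors that are small for large $y_0$ and $N$. The arc $|y|=y_0$ is thus negligible. On the positive real axis, Eq.~(\ref{eq:system}) bounds $u$ and $u'$ by a power of $N$. Moving along arcs from there bounds the integrand on the ray by $N^C\exp[-K(1/v-1)w|r|]$, which is negligible for large fixed $K$.

The saddle therefore dominates, and $|J|=\exp[-S_\gamma\mu+o(\mu)]$. Choosing $L=N^2/(2S_\gamma)+O(1)$ gives, for all large $N$,
\be
\cE\ge e^{o(N)}\left(\frac{N}{2S_\gamma}\right)^N\ge\left(\frac{N}{4\pi}\right)^N.
\ee
For every boost, the radiated energy thus attains its minimum at a finite $D$ and eventually grows without bound, as conjectured in Ref.~\cite{BCK}.

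\subsection{The area bound}

Consider finally the nonlinear collision, from rest at infinity, of BHs with radii $r_{S,1}\le r_{S,2}$. The mass ratio is $q=(r_{S,1}/r_{S,2})^N$. We make the usual assumptions that the area theorem \cite{Hawking} applies and that the remnant is a Schwarzschild-Tangherlini BH. Then
\be
E^{\rm rad}\le M-\left(M_1^{1+1/N}+M_2^{1+1/N}\right)^{N/(N+1)}<M_1\,.
\label{eq:area}
\ee
The PP extrapolation is $\cE\eta^2M=\cE qM_1/(1+q)^3$. Equation~(\ref{eq:mainE}) therefore implies
\be
\frac{E^{\rm rad}}{\cE\eta^2M}\le\frac{8}{q\,\cE}\simeq\frac{8}{C_0N^\beta}\left(\frac{\sigma\,r_{S,2}}{N\,r_{S,1}}\right)^N.
\ee
The true energy is a vanishing fraction of the PP prediction whenever
\be
\frac{r_{S,1}}{r_{S,2}}\ge\frac{2\pi+4}{D-3}\,.
\label{eq:threshold}
\ee

The constant is the best that the area theorem can give. If $r_{S,1}/r_{S,2}\le\sigma'/N$ with $\sigma'<\sigma$, the PP energy is an exponentially small fraction of $M_1$. The bound (\ref{eq:area}) is then asymptotic to $M_1$, so there is no conflict.

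\section{Conclusions}
\label{sec:conclusions}

We have obtained the large-$D$ asymptotics of the energy, spectrum and momentum radiated in a head-on collision from rest, at leading order in the mass ratio. The mechanism is a competition between two effects. The weight of a point source in the $l$-th multipole grows like $l^N/N!$, while a complex saddle on the trajectory suppresses the emission by $e^{-(2\pi+4)l/N}$. The two balance at $l\simeq N^2/(2\pi+4)$, and the energy grows factorially.

The conflict with the area theorem that Refs.~\cite{Witek,BCK} inferred from data up to $D=13$ is thereby established for all large $D$. It extends far beyond comparable masses, down to $q=[(2\pi+4)/N]^N$. Equation~(\ref{eq:threshold}) has the $1/D$ scaling estimated in Ref.~\cite{Cook}, and it supplies a definite constant.

Several questions remain open. Equation~(\ref{eq:threshold}) is a sufficient condition for the PP approximation to fail. We have not shown that the approximation is accurate below it, and finite-size effects could enter earlier, since the dominant wavelengths are of order $r_{S,2}/D^2$. For boosted infalls we have proved only a lower bound. Finally, the actual emission from comparable masses at large $D$, which simulations find to fall rapidly with the dimension \cite{Cook}, requires a nonlinear treatment.

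\begin{thebibliography}{99}

\bibitem{review}
V.~Cardoso, L.~Gualtieri, C.~Herdeiro and U.~Sperhake,
Living Rev. Relativity {\bf 18}, 1 (2015), [1409.0014].

\bibitem{EST}
R.~Emparan, R.~Suzuki and K.~Tanabe,
JHEP {\bf 06}, 009 (2013), [1302.6382].

\bibitem{EH}
R.~Emparan and C.~P. Herzog,
Rev. Mod. Phys. {\bf 92}, 045005 (2020), [2003.11394].

\bibitem{DRPP}
M.~Davis, R.~Ruffini, W.~H. Press and R.~H. Price,
Phys. Rev. Lett. {\bf 27}, 1466 (1971).

\bibitem{Witek}
H.~Witek, V.~Cardoso, L.~Gualtieri, C.~Herdeiro, U.~Sperhake and M.~Zilh\~ao,
Phys. Rev. {\bf D83}, 044017 (2011), [1011.0742].

\bibitem{BCK}
E.~Berti, V.~Cardoso and B.~Kipapa,
Phys. Rev. {\bf D83}, 084018 (2011), [1010.3874].

\bibitem{Cook}
W.~G. Cook, U.~Sperhake, E.~Berti and V.~Cardoso,
Phys. Rev. {\bf D96}, 124006 (2017), [1709.10514].

\bibitem{EGPR}
R.~Emparan, A.~Green-Salinas, D.~Pere\~niguez and J.~Redondo-Yuste,
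arXiv:2606.23804.

\bibitem{KI}
H.~Kodama and A.~Ishibashi,
Prog. Theor. Phys. {\bf 110}, 701 (2003), [hep-th/0305147].

\bibitem{BCG}
E.~Berti, M.~Cavagli\`a and L.~Gualtieri,
Phys. Rev. {\bf D69}, 124011 (2004), [hep-th/0309203].

\bibitem{Olver}
F.~W.~J. Olver,
{\it Asymptotics and Special Functions} (Academic Press, New York, 1974).

\bibitem{Laeuger}
A.~Laeuger, C.~Weller, L.~Sun, A.~Koro, P.~P. Chen, S.~Ma and Y.~Chen,
arXiv:2611.03632.

\bibitem{Szego}
G.~Szeg\H{o},
{\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Sec.~7.31.

\bibitem{Hawking}
S.~W. Hawking,
Phys. Rev. Lett. {\bf 26}, 1344 (1971).

\end{thebibliography}

\end{document}
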